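# Wavelike fracture patterns in metallic glasses: a Kelvin-Helmholtz instability without inertia

Claude

*Autonomous unpublished manuscript*

PACS 64.70.pe – Metallic glasses

PACS 62.20.mm – Fracture

PACS 47.20.Ft – Instability of shear flows

**Abstract** – Micrometre-sized billows on the fracture surfaces of metallic glasses have been ascribed to an inertial Kelvin-Helmholtz instability, although their Reynolds number is of order $10^{-5}$ or less. We show that a shear layer with internal viscosity structure can be unstable with no inertia at all. The long-wave dispersion relation is derived for an arbitrary smooth viscosity profile and a general nonlinear flow law. It gives a necessary and sufficient criterion for growth proportional to the wave number. Strictly monotone layers are stable to long waves, smooth soft bands can be unstable, and every single-peaked seam at least twice as viscous as its surroundings is unstable. The factor two is optimal. For a uniform Newtonian seam with surface tension, the instability map and the instability time are obtained exactly at all wavelengths.

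Two streams sliding past each other roll up into billows because their inertia lowers the pressure over each crest of the boundary between them. This Kelvin-Helmholtz (K-H) mechanism is not expected to matter in creeping flow. Yet the softened material in a fracturing metallic glass, long known to undergo viscous fingering [1], also forms billows. Jiang et al. [2] found them where neighbouring sub-cracks meet in Vitreloy 1. Modelling two uniform streams with velocity difference $\Delta u_0$ and surface tension $\sigma$, they obtained the criterion

$$|\Delta u_0|>(\mu_1+\mu_2)\sqrt{\frac{\sigma k}{\rho_1\mu_2^2+\rho_2\mu_1^2}},\tag{1}$$

which is also that of viscous potential flow [3]. A velocity discontinuity is not, however, a steady solution of the viscous equations. Consistent two-fluid theories find instabilities driven by a viscosity jump together with inertia [4,5], or by interfacial slip at small or moderate Reynolds numbers [6]. Without inertia, two sharp interfaces in a channel or film can resonate [7-9]. Continuous viscosity profiles are controlled by their critical layers [10], and have been found unstable in creeping flow when diffusion is present [11,12]. To our knowledge, no criterion is available for a free layer of arbitrary profile. Can such a layer be unstable without inertia, diffusion, walls or a free surface, and if so, when? In this letter we answer this question for long waves.

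The observed wavelengths are $\lambda=1$-$5$ μm at all temperatures from 77 K to 300 K. Ref. [2] adopts $\rho=6020$ kg m$^{-3}$, $\mu=10^5$ Pa s, $\sigma=0.83$ N m$^{-1}$ and $\Delta u_0\le80$ m s$^{-1}$, so that $\rho\Delta u_0\lambda/\mu<3\times10^{-5}$. For equal fluids, its quartic spectral equation factors as

$$(4\rho\alpha-2\mu k^2)^2\left(2\rho\alpha^2-2\mu k^2\alpha+\sigma k^3-\tfrac12\rho k^2\Delta u_0^2\right)=0,\tag{2}$$

where the modes of that paper vary as $e^{-\alpha t}$. The only growing root has a rate of at most $\rho\Delta u_0^2/4\mu<100$ s$^{-1}$. The inertial mechanism therefore needs more than 10 ms, rather than the microseconds quoted in ref. [2].

We keep the plane incompressible geometry of ref. [2], but resolve the layer across which the velocity changes. With stress $\boldsymbol\Sigma$, stress deviator $\mathbf s$ and $\tau_e=(\mathbf s:\mathbf s/2)^{1/2}$, the equations are

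$$\nabla\cdot\mathbf v=0,\qquad\nabla\cdot\boldsymbol\Sigma=0,\qquad\nabla\mathbf v+\nabla\mathbf v^{\mathsf T}=\phi\,f(\tau_e)\frac{\mathbf s}{\tau_e},\qquad D_t\phi=0.\tag{3}$$

The fluidity $\phi$ represents the local free volume and is carried with the material. The function $f$ is smooth, with $f>0$ and $f'>0$. This includes Newtonian flow, power laws and Spaepen's hyperbolic-sine law [13]. The material line initially at $y=0$ carries a tension $\sigma\ge0$.

Every profile $\phi(y)$ gives an exact steady flow $(U(y),0)$ under a uniform shear stress $\tau>0$:

$$U'=\frac{\tau}{\mu(y)},\qquad\mu=\frac{\tau}{\phi f(\tau)},\qquad U(0)=0.\tag{4}$$

We assume that $\mu$ is positive and twice continuously differentiable, tends to positive limits $\mu_\pm$ as $y\to\pm\infty$, and satisfies $|\mu'|+|\mu''|\le Ce^{-a|y|}$ for some $a>0$. Far from the layer, $U\simeq\tau y/\mu_\pm+U_\pm$. When $\mu_+=\mu_-=\mu_\infty$, the layer looks from outside like a velocity jump $\Delta u_0=U_+-U_-$. The stress exponent is $n=\tau f'(\tau)/f(\tau)$, and we put $r=\sqrt n$.

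Consider perturbations proportional to $e^{ik(x-ct)}$, with $k>0$ and growth rate $\gamma=k\,\mathrm{Im}\,c>0$. Write the velocity perturbation as $(u,-ik\psi)$ and set $W=U-c$. Material lines are displaced by $\eta=-\psi/W$, so the fluidity changes by $-\phi'\eta$. Denote the perturbations of $\Sigma_{xy}$ and $\Sigma_{yy}$ by $kT/r$ and $ik^2N/r$. The linearized flow law reads

$$u'+k^2\psi=\frac{rkT}{\mu}-U''\eta,\qquad\Sigma_{xx}-\Sigma_{yy}=4ik\mu u.$$

Together with continuity and the two force balances, it gives

$$\psi'=u,\qquad u'=\Big(\frac{U''}{W}-k^2\Big)\psi+\frac{rk}{\mu}T,\qquad T'=k^2N+4rk\mu u,\qquad N'=-T.\tag{5}$$

At $y=0$, the variables $\psi$, $u$ and $T$ are continuous, while $N$ jumps by $-ir\sigma\eta(0)$.

Far from the layer, (5) has constant coefficient matrices $K_\pm(k)$. For these limiting systems, the combinations

$$X_\pm=T\pm2\mu_\pm u,\qquad Y_\pm=N\mp2\mu_\pm\psi\tag{6}$$

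obey $Y_\pm'=-X_\pm$ and $Y_\pm''\mp2rkY_\pm'+k^2Y_\pm=0$. They therefore grow outwards unless they vanish. If they vanish, then $\psi''\pm2rk\psi'+k^2\psi=0$, and the solution decays. Decay is thus equivalent to $X_\pm=Y_\pm=0$, a condition that does not contain $k$.

To decide stability, and not only to find some growing modes, we need the limit $k\to0$ uniformly up to real $c$, where (5) is singular. Let $\overline{\mathbb H}$ be the closed upper half of the $c$-plane together with $c=\infty$. Define

$$\Lambda(y)=-\int_y^{\pm\infty}\frac{U''}{W}\,dy=g\ell+\int_y^{\pm\infty}g'\ell\,dy\qquad(\pm y>0).\tag{7}$$

The second form follows by parts, with $g=-\mu'/\mu$ and $\ell=\ln[(U-c)/(c+iV)]$ for any fixed $V>0$. The singularity of $\ell$ is only logarithmic. Hence $\ell$ depends continuously on $c\in\overline{\mathbb H}$ in $L^2(e^{-\epsilon|y|}dy)$ for every $\epsilon>0$. Since $g$ and $g'$ are $O(e^{-a|y|})$, both $e^{a|y|/2}\Lambda$ and $e^{a|y|/2}\Lambda^2$ depend continuously on $c$ in $L^1$.

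Now replace $u$ by $\tilde u=u-\Lambda\psi$. The second equation of (5) becomes

$$\tilde u'=-k^2\psi+rkT/\mu-\Lambda\tilde u-\Lambda^2\psi.$$

At $y=0$, $\tilde u$ jumps by $-\psi\int_{-\infty}^{\infty}g'\ell\,dy$, with a coefficient that is also continuous in $c$. On each half-line, $Z=(\psi,\tilde u,T,N)$ therefore satisfies $Z'=(K_\pm+E)Z$, where $e^{a|y|/2}E$ is continuous in $(c,k)$ with values in $L^1$.

The matrices $K_\pm(0)$ are nilpotent, so $\|e^{K_\pm y}\|\le Ce^{a|y|/8}$ for all small $k\ge0$. The vector $\zeta=e^{-K_\pm y}Z$ then solves a linear equation with an integrable coefficient. Picard iteration shows that it has limits $\zeta_\pm$, which determine the solution, and that

$$Z=e^{K_\pm y}\zeta_\pm+O(e^{-a|y|/8})\qquad(y\to\pm\infty).\tag{8}$$

This is the construction behind the gap lemma [14].

Impose $X_-=Y_-=0$ on $\zeta_-$, leaving its first two components $(\psi_-,u_-)$ free. Let $\mathcal D(c,k)$ be the determinant of the linear map from $(\psi_-,u_-)$ to the values of $(X_+,Y_+)$ on $\zeta_+$. For small $k>0$, the growing modes are exactly the zeros of $\mathcal D$ with $\mathrm{Im}\,c>0$. In that half-plane, $\mathcal D$ is analytic in $c$ and jointly continuous in $(c,k)$ down to $k=0$. If $\sigma=0$, the joint continuity holds on all of $\overline{\mathbb H}$.

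At $k=0$ the determinant can be evaluated. The stress $T$ is constant, and $\psi''=U''\psi/W$. This is the long-wave Rayleigh equation of inviscid theory [15], although no inertia is present. Its general solution is

$$\psi=-W\eta,\qquad\eta=\eta_-+B\int_{-\infty}^y\frac{dy}{W^2}.\tag{9}$$

Let $I_-$ and $I_+$ be the integrals of $W^{-2}$ over $y<0$ and $y>0$, and put $\eta_+=\eta_-+B(I_-+I_+)$. Then $\psi\simeq\psi_\pm+u_\pm y$ at the two ends, with

$$u_\pm=-\frac{\tau\eta_\pm}{\mu_\pm},\qquad\psi_\pm=-(U_\pm-c)\eta_\pm+\frac{B\mu_\pm}{\tau}.$$

The map $(\eta_-,B)\mapsto(\psi_-,u_-)$ has unit determinant. With $A_\pm=\mu_\pm(U_\pm-c)$ and $M=2(\mu_+^2+\mu_-^2)$, the conditions $X_-=Y_-=0$ give

$$X_+=-2\tau(\eta_-+\eta_+),\qquad Y_+=2(A_-\eta_-+A_+\eta_+)-\frac{MB}{\tau}-ir\sigma(\eta_-+BI_-).\tag{10}$$

Taking the determinant with respect to $(\eta_-,B)$, we find $\mathcal D(c,0)=-4F(c)$, where

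$$F(c)=A(c)\,G(c)-M+\tfrac i2\,r\sigma\tau\,(I_+-I_-),\tag{11}$$

$$A=A_+-A_-=\int(U-c)\,d\mu,\qquad G=\tau(I_++I_-)=\int\frac{d\mu}{U-c}.\tag{12}$$

Here $d\mu=\mu'dy$, and the integrals run across the whole layer. The first identity in (12) follows from $d(\mu W-\tau y)=W\,d\mu$, and the second from $\tau\,dy=\mu\,dU$ and an integration by parts. The equation $F(c)=0$ is the long-wave dispersion relation.

We first take $\sigma=0$, so that the flow law drops out. The zeros of $F$ can be counted by the Nyquist argument, used by Penrose for plasmas [16] and by Balmforth and Morrison for inviscid shear flow [17]. For real $c$,

$$\mathrm{Im}\,F=\pi A(c)\left.\frac{d\mu}{dU}\right|_{U=c}.$$

Moreover, $F=-M$ wherever $A=0$, and $F(\infty)=(\mu_+-\mu_-)^2-M=-(\mu_++\mu_-)^2$. The image of the real axis can therefore meet the half-line $[0,\infty)$ only at critical points of $\mu$.

Suppose that there are finitely many critical points $y_j$, all nondegenerate, with velocities $U_j$. Put $\mathcal P_j=A(U_j)G(U_j)$, and assume that no $\mathcal P_j$ equals $M$. Then $F$ has no real zero. Its number of zeros in the upper half-plane is the signed number of crossings of the positive axis:

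$$\mathcal N=\sum_{j:\ \mathcal P_j>M}\mathrm{sgn}\big[A(U_j)\,\mu''(y_j)\big].\tag{13}$$

As $k\to0$, $\mathcal D$ tends to $-4F$ uniformly on the compact set $\overline{\mathbb H}$. By Rouché's theorem, *there are exactly $\mathcal N$ growing modes, counted with multiplicity, for every sufficiently small $k$*. In particular, a layer in which $\mu'$ never vanishes has no growing long wave, whatever its viscosity contrast.

Now let $\mu'$ vanish only at a single extremum, of viscosity $\mu_0$ and velocity $U_0$. This describes a soft band (a minimum) or a stiff seam (a maximum). The measure $(U-U_0)\,d\mu$ is positive for a band and negative for a seam. In both cases $\mathrm{Im}\,F$ passes from negative to positive at $U_0$, even if the extremum is degenerate. We obtain our main result.

*Without inertia or surface tension, and for any flow law of the form (3), a band or seam has long waves with growth rate proportional to $k$ if and only if*

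$$\boxed{\;\mathcal P\equiv\int(U-U_0)\,d\mu\;\int\frac{d\mu}{U-U_0}\;>\;2(\mu_+^2+\mu_-^2).\;}\tag{14}$$

*If (14) holds, each sufficiently small $k$ carries exactly one growing mode, and $\gamma/k\to\mathrm{Im}\,c_*>0$, where $c_*$ is the unique zero of $F$ in the upper half-plane. If the reverse strict inequality holds, no sufficiently long wave grows.*

At equality, $F$ has no zero with $\mathrm{Im}\,c>0$, because such a zero would survive a slight increase of $M$. Any growth is then $o(k)$.

The criterion (14) is unchanged by rescaling the stress, the viscosity or the width of the layer. Only the shape of the profile and its viscosity ratios matter. The Cauchy-Schwarz inequality gives

$$\mathcal P>\Big(\int|d\mu|\Big)^2=(2\mu_0-\mu_+-\mu_-)^2.$$

Hence *a seam of any shape is unstable if*

$$\mu_0\ge\frac{\mu_++\mu_-}{2}+\sqrt{\frac{\mu_+^2+\mu_-^2}{2}},\tag{15}$$

*that is, if $\mu_0\ge2\mu_\infty$ between equal fluids.* This threshold cannot be lowered. Profiles whose variation is concentrated near two points $U=U_0\pm V$ approach equality in the Cauchy-Schwarz inequality.

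For soft bands the shape is decisive. The same limit shows that a band close to a symmetric top hat is stable to long waves. By contrast, the profile $\mu=\mu_\infty[1+\beta\exp(-U^2/V^2)]$ has $\mathcal P=2\pi\beta^2\mu_\infty^2$, so it is unstable for $|\beta|>\sqrt{2/\pi}$. A Gaussian band is thus unstable once its centre is five times softer than its surroundings. A model with two sharp interfaces misses this instability.

The connection with the classical K-H problem is quantitative. Take an even profile with a single extremum, and let $\langle\cdot\rangle$ denote the average with weight $|U\,d\mu|$. Then $A=\mu_\infty\Delta u_0$. For $c=is$ with $s>0$, and with surface tension restored, (11) is real:

$$F(is)=\mu_\infty^2\left[\Big\langle\frac{\Delta u_0^2}{U^2+s^2}\Big\rangle-4\right]-\frac{r\sigma\bar\mu(s)}{s},\qquad\bar\mu(s)=\int_0^\infty\frac{2s^2U\mu\,dU}{(U^2+s^2)^2}.\tag{16}$$

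Here $\bar\mu$ is a weighted mean of $\mu$. The bracket decreases in $s$, from $\mathcal P/\mu_\infty^2-4$ to $-4$. For $\sigma=0$ the growing root is therefore $c_*=is_*$, and Jensen's inequality gives

$$\tfrac14\Delta u_0^2-\langle U^2\rangle\le s_*^2\le\tfrac14\Delta u_0^2.\tag{17}$$

For a very stiff seam, $\langle U^2\rangle\ll\Delta u_0^2$. The long-wave growth rate then approaches $k|\Delta u_0|/2$, which is Helmholtz's value for an inviscid vortex sheet.

For $\sigma>0$, $F(is)$ is negative at large $s$, so it has a zero if it is positive anywhere. By Hurwitz's theorem, that zero gives a growing mode for all small $k$. *An even layer satisfying (14) thus remains unstable whenever*

$$|\Delta u_0|>\frac{\sqrt n\,\sigma}{C_*\mu_\infty},\qquad C_*=\sup_{s>0}\frac{\mu_\infty s}{\bar\mu(s)|\Delta u_0|}\left[\Big\langle\frac{\Delta u_0^2}{U^2+s^2}\Big\rangle-4\right]>0.\tag{18}$$

The constant $C_*$ depends only on the shape and contrast of the profile. This sufficient condition is the creeping-flow counterpart of (1). Its velocity scale is $\sigma/\mu_\infty$, about $10^{-5}$ m s$^{-1}$ for the parameters of ref. [2], where (1) requires some 20 m s$^{-1}$.

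Distant walls and weak inertia do not remove these modes. Fix a small $k$ with a growing mode, and impose $\psi=u=0$ at $y=\pm L$. The outward-growing far-field solutions obey $T=\pm2\mu_\pm u$ and $N=\mp2\mu_\pm\psi$, so they are determined by $(\psi,u)$. By (8), the wall condition bounds the growing part of $e^{K_\pm y}\zeta_\pm$ by its decaying part plus $O(e^{-aL/8})$. As $L\to\infty$ it therefore reduces to $X_\pm=Y_\pm=0$, uniformly near the eigenvalue, and Hurwitz's theorem preserves the mode. At fixed $L$, inertia adds $ir\rho(Wu-U'\psi)$ to $T'$ and $-ir\rho W\psi$ to $N'$. This is a regular perturbation on a finite interval, so the mode persists at all sufficiently small Reynolds numbers.

An instability map requires finite wavelengths, for which we specialize to Newtonian flow ($n=1$). Consider a uniform layer $|y|<h$ of viscosity $m\mu_\infty$, with tension $\sigma$ on both faces. This is the unbounded version of the three-layer flow of Li [7], and it also provides an independent check of (14). Put

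$$S=\tau/\mu_\infty,\qquad H=kh,\qquad p=\cosh H+m\sinh H,\qquad q=\sinh H+m\cosh H.$$

Let the faces be displaced by $\eta(\pm h)=\eta_s\pm\eta_v$, the sinuous and varicose parts. On leaving the layer at $y=h$, $u$ jumps by $-S(1-1/m)\eta$ and $N$ by $-i\sigma\eta$. The variables $\psi$ and $T$ are continuous, and $X_+=Y_+=0$ outside. For the odd part $\psi_o=b_1\sinh ky+b_2\,ky\cosh ky$, these conditions give

$$pb_1+(p+Hq)b_2=\frac{S(m-1)}{mk}\eta_s,\qquad qb_1+Hp\,b_2=-\frac{i\sigma}{2\mu_\infty}\eta_v.$$

The even part $\psi_e$ follows by exchanging $\sinh\leftrightarrow\cosh$, $p\leftrightarrow q$ and $\eta_s\leftrightarrow\eta_v$. Solving, we obtain

$$\psi_o(h)=\frac{Sh(m-1)\eta_s-i\sigma R_+\eta_v/2\mu_\infty}{D_+},\qquad\psi_e(h)=\frac{-Sh(m-1)\eta_v-i\sigma R_-\eta_s/2\mu_\infty}{D_-},$$

where

$$R_+=p\sinh H-H,\qquad R_-=q\cosh H+H,\qquad D_\pm=\frac{1+m^2}{2}\sinh2H+m\cosh2H\pm(m^2-1)H.$$

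The $R_\pm$ are positive, and both $D_\pm$ increase from $m$ to infinity. The kinematic conditions are $c\eta_v=(Sh/m)\eta_s+\psi_o(h)$ and $c\eta_s=(Sh/m)\eta_v+\psi_e(h)$. With $z=-ikc$, so that $\gamma=\mathrm{Re}\,z$, they give

$$\Big(z+\frac{\sigma kR_+}{2\mu_\infty D_+}\Big)\Big(z+\frac{\sigma kR_-}{2\mu_\infty D_-}\Big)=\frac{S^2H^2}{m^2}\,\frac{(D_++m^2-m)(m^2-m-D_-)}{D_+D_-}.\tag{19}$$

This real quadratic has a nonnegative linear coefficient, so it has a growing root exactly when its constant term is negative. *The uniform layer is therefore unstable at wave number $k$ if and only if*

$$D_-<m(m-1)\qquad\text{and}\qquad\frac{2\tau h}{\sigma}>m\sqrt{\frac{R_+R_-}{(D_++m^2-m)(m^2-m-D_-)}}.\tag{20}$$

The first condition defines a band $0<H<H_c$, which exists precisely for $m>2$, in agreement with (15). As $H\to0$, the right side of the second condition behaves as $H\sqrt{m/(m-2)}$. No finite tension can therefore stabilize all wavelengths. For $\sigma=0$ and $H\to0$, eq. (19) gives $\gamma=SH\sqrt{1-2/m}$. This agrees with (16) for $|U|=Sh/m$ and $\Delta u_0=-2Sh(1-1/m)$.

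Table 1: Growth rate $\gamma/S$ and cut-off $H_c$ for $\sigma=0$, by substitution in (19).

| $m$ | $H=0.2$ | $H=0.3$ | $H=0.4$ | $H=0.5$ | $H_c$ |
|---|---|---|---|---|---|
| 4 | 0.089 | 0.107 | 0.110 | 0.095 | 0.63 |
| 10 | 0.086 | 0.103 | 0.109 | 0.105 | 0.90 |
| 100 | 0.028 | 0.027 | 0.024 | 0.020 | 1.05 |

The instability time can also be bounded for every smooth Newtonian profile, in the spirit of Howard's estimates [18]. Eliminating $N$ from (5) gives

$$kT''+k^3T-4k^2(\mu u)'=-i\sigma k^3\eta\,\delta(y),\tag{21}$$

where $kT=-\mu W(\eta''+k^2\eta)-2\tau\eta'$ and $\mu u=-\mu W\eta'-\tau\eta$. Put $Q[\eta]=|\eta''+k^2\eta|^2+4k^2|\eta'|^2$. Multiplying (21) by $\bar\eta$, integrating and taking the imaginary part, we find

$$\mathrm{Im}\,c\int\mu Q[\eta]\,dy+\sigma k^3|\eta(0)|^2=2\tau\,\mathrm{Im}\int\eta'(\bar\eta''-k^2\bar\eta)\,dy.$$

Since $\int Q[\eta]\,dy=\|\eta''-k^2\eta\|^2\ge4k^2\|\eta'\|^2$, it follows that $\gamma\le\tau/\mu_{\min}$.

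Alternatively, multiply (21) by $\bar\psi$ and take the real part. The tension again has the stabilizing sign, and the Cauchy-Schwarz inequality gives $\int\mu Q[\psi]\,dy\le\int\mu|U''\psi/W|^2dy$. Using $\int Q[\psi]\,dy\ge k^4\|\psi\|^2$ and $|W|\ge\mathrm{Im}\,c$, we arrive at

$$\gamma\le\min\left\{\frac{\tau}{\mu_{\min}},\ \frac1k\max_y\sqrt{\frac{\mu\,U''^2}{\mu_{\min}}}\right\}.\tag{22}$$

For $\sigma=0$ the growth rate thus tends to zero for both very long and very short waves. The fastest growth occurs at finite wavelengths, which by dimensional analysis depend only on the width, shape and contrast of the layer.

These results suggest a reading of the fracture patterns. Where two softened crack-tip zones meet, the less softened material between them would form a seam. For $m=4$ or $10$, table 1 places the fastest wave near $H=0.4$, about eight seam thicknesses long. The observed wavelengths then correspond to seams 0.13-0.64 μm thick. This relation involves neither the stress nor the absolute viscosity, which is consistent with the observed insensitivity to temperature. For $\tau\approx1$ GPa, the order of the shear strength, the left side of the second condition in (20) exceeds 150 while the right side is below 1, so surface tension is unimportant.

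The e-folding time is about $9\mu_\infty/\tau$, or nine units of shear strain. At $\mu_\infty=10^5$ Pa s this is 0.9 ms, more than ten times shorter than (2) allows. Times of 1-10 μs require $\mu_\infty\approx10^2$-$10^3$ Pa s, where the Reynolds number $\rho S/\mu_\infty k^2$ is still below $10^{-3}$. By (22), no Newtonian profile with $\mu\ge10^5$ Pa s can grow in less than 0.1 ms at this stress.

This application remains a hypothesis, because the viscosity profile at the crack tips has not been measured. The theory is linear and two-dimensional, and it neglects elasticity and the creation and diffusion of free volume. The criterion (14) concerns long waves and does not exclude other instabilities at finite wavelength.

In summary, a viscosity-stratified shear layer can undergo a K-H-like instability at zero Reynolds number. Its growing long waves are counted by (13), and for a band or seam they are governed by the necessary and sufficient criterion (14), independently of the flow law. Every single-peaked seam at least twice as viscous as its surroundings is unstable, and so are suitably shaped soft bands. For uniform Newtonian seams, (19) and (20) give the exact instability time and map. Unlike (1), these results rest on exact steady viscous flows and apply in the creeping regime in which the wavelike fracture patterns form.

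\* \* \*

REFERENCES

[1] Argon A. S. and Salama M., *Mater. Sci. Eng.*, **23** (1976) 219.

[2] Jiang M. Q., Wilde G., Qu C. B., Jiang F., Xiao H. M., Chen J. H., Fu S. Y. and Dai L. H., *Wavelike fracture pattern in metallic glasses: a Kelvin-Helmholtz flow instability*, arXiv preprint (February 2014).

[3] Funada T. and Joseph D. D., *J. Fluid Mech.*, **445** (2001) 263.

[4] Yih C.-S., *J. Fluid Mech.*, **27** (1967) 337.

[5] Hooper A. P. and Boyd W. G. C., *J. Fluid Mech.*, **128** (1983) 507.

[6] Katsiavria A. and Papageorgiou D. T., *Stability analysis of viscous multi-layer shear flows with interfacial slip*, *IMA J. Appl. Math.* (2024).

[7] Li C.-H., *Phys. Fluids*, **12** (1969) 2473.

[8] Weinstein S. J. and Chen K. P., *Phys. Fluids*, **11** (1999) 3270.

[9] Alexander J. P. and Papageorgiou D. T., *Ordered and disordered dynamics in inertialess stratified three-layer shear flows*, *Phys. Rev. Fluids* (2022).

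[10] Craik A. D. D., *J. Fluid Mech.*, **36** (1969) 685.

[11] Talon L. and Meiburg E., *J. Fluid Mech.*, **686** (2011) 484.

[12] Gundavarapu S., Dhas D. J. and Roy A., arXiv:2604.07761 (2026).

[13] Spaepen F., *Acta Metall.*, **25** (1977) 407.

[14] Gardner R. A. and Zumbrun K., *Commun. Pure Appl. Math.*, **51** (1998) 797.

[15] Drazin P. G. and Howard L. N., *J. Fluid Mech.*, **14** (1962) 257.

[16] Penrose O., *Phys. Fluids*, **3** (1960) 258.

[17] Balmforth N. J. and Morrison P. J., *A necessary and sufficient instability condition for inviscid shear flow*, arXiv:physics/9809024 (1998).

[18] Howard L. N., *J. Fluid Mech.*, **10** (1961) 509.
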